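\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\vv}{\mathfrak v}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\ $\rhd$\medskip}
\newcommand{\case}[1]{\smallskip\noindent{\it #1}\ }
\renewcommand{\arraystretch}{1.3}

\title{Group classification of semilinear heat equations\\ by restriction to a time slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short derivation of the Zhdanov--Lahno group classification of the equations $u_t=u_{xx}+F(t,x,u,u_x)$. It uses no classification of abstract Lie algebras and no Levi decomposition, and it does not assume that the symmetry algebra is finite-dimensional. The essentially nonlinear equations with symmetry algebras of dimension one, two, three and four form three, five, ten and seven families. These contain all the essentially nonlinear classes of the original list, some of which turn out to coincide. An equation with more than four independent symmetries is locally equivalent to a linear equation or to the Burgers equation.
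\end{abstract}

\section{Introduction}

To solve the group classification problem for a class of differential equations is to list, up to changes of variables, the members of the class that have nontrivial Lie symmetry, together with their symmetry algebras \cite{Ov}. When the arbitrary elements are functions of one variable, the determining equations can often be integrated directly, as in Dorodnitsyn's work on heat equations with a source \cite{Do}. Additional structure is needed for a class as wide as
\begin{equation}\label{eq}
u_t=u_{xx}+F(t,x,u,p),\qquad p=u_x .
\end{equation}

Zhdanov and Lahno \cite{ZL} classified equations (\ref{eq}) by taking the real Lie algebras of dimension at most four one at a time and finding all their realizations by symmetries. They listed $3$, $7$, $28$ and $12$ classes of equations in dimensions one to four, and concluded that a larger algebra forces the equation to be linearizable. That last step draws on the classifications of five-dimensional solvable algebras, of real simple algebras, and of Levi-decomposable algebras of dimension up to eight. The method was extended to quasilinear equations in \cite{BLZ}.

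There is also a general theorem of Magadeev \cite{Ma} (see the account in \cite{BL}). For an analytic evolution equation of order $n$ that cannot be linearized by a contact transformation, it bounds the dimension of the contact symmetry algebra by $n+5$. For (\ref{eq}) this gives $7$, which is not sharp, and it does not provide the equations. Bihlo and Popovych \cite{BP}, Kurujyibwami, Basarab-Horwath and Popovych \cite{KBP}, and Opanasenko, Bihlo and Popovych \cite{OBP} treated linear and Burgers-type classes by another route. They sort the symmetries by their $t$-components and apply Lie's theorem on vector fields on the line.

We borrow this sorting. In \cite{BP,KBP,OBP} the equation depends on $u$ and its derivatives in a prescribed way, so the determining equations can be split with respect to these variables. For (\ref{eq}) they cannot. Instead we restrict the symmetries to a single slice $t=\mathrm{const}$. One lemma about such restrictions leads to the dimension bounds, and the same restriction turns most of the classification into linear algebra in dimension at most three. The only classification result we quote is Lie's theorem on the line.

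Two assertions of \cite{ZL} need correction, and we prove the corrected ones. First, the Burgers equation has five symmetries and is not linearizable by a point transformation. It appears in Table~3 of \cite{ZL}, but is not excepted from the dimension bound stated there. Second, the $28$ and $12$ classes include repetitions and one linearizable class.

Section~2 describes the method and states the theorem. Section~3 derives the equivalence transformations and the two basic bounds. Sections~4--6 carry out the classification, and Section~7 compares the result with \cite{ZL}.

\section{Description of the method}

Functions are real and $C^\infty$. A \emph{symmetry} is an infinitesimal point symmetry, and \emph{equivalence} means local equivalence under point transformations. A \emph{domain} is an open box in the space of $(t,x,u,p)$. An equation is \emph{essentially nonlinear} if there is no subdomain on which it is equivalent to a linear one, that is, to an equation (\ref{eq}) with $F$ affine in $(u,p)$.

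We pass to a subdomain without comment in order to change variables, to solve a first-order equation, or to make a function that is not identically zero nowhere zero. Each alternative of the form ``there is a symmetry of a given kind, or there is not'' is read as follows: either there is one on some subdomain, to which we pass, or there is none on any subdomain. With this reading, the algebras we find do not change when the domain is shrunk further.

Let $\g$ be the algebra of all symmetries. It has two ideals $\vv\subset\g_0$. The ideal $\g_0$ consists of the symmetries with no $\p_t$-component, and $\vv$ consists of the \emph{vertical} symmetries $\eta\,\p_u$. Put $k=\dim\g/\g_0$. For an essentially nonlinear equation we proceed in four steps.

\begin{enumerate}
\item[I.] We show that $k\le3$ and $\dim\vv\le1$.
\item[II.] Since $[\g_0,\g_0]\subset\vv$, only six nonzero forms of $\g_0$ remain.
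\item[III.] If $k\ge1$, we arrange that $\p_t\in\g$. The form of $F$ is then read off from the derivation that $\p_t$ induces on $\g_0$.
\item[IV.] If $k\ge2$, then $\g_0$ is abelian and this derivation is nilpotent. It remains to solve one first-order linear equation for $F$, and to see when $k=3$.
\end{enumerate}

The results are collected in Tables 1--3. The digit in the label of a row is the dimension of its algebra.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Let (\ref{eq}) be essentially nonlinear on a domain. Then there is a subdomain on which either $\g=0$, or the equation is equivalent to one in Tables 1--3 and $\g$ is exactly the algebra listed. The same holds on every smaller domain.
\item[(b)] Each equation in the tables admits the algebra listed. Algebras from different rows are inequivalent, and every row contains essentially nonlinear equations.
\item[(c)] All equations in rows 4a--4g and 5 are essentially nonlinear, and their listed algebras are maximal.
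\end{enumerate}
\end{theorem}

Applying (a) to every subdomain gives the dimension bound.

\begin{corollary}
Suppose that (\ref{eq}) has five symmetries that are linearly independent on every subdomain (for analytic fields this is ordinary linear independence). Then, near each point of a dense open set, it is equivalent to a linear equation or to the Burgers equation $u_t=u_{xx}-uu_x$.
\end{corollary}

If the nonlocal Cole--Hopf substitution $u=-2v_x/v$ is allowed, the Burgers equation reduces to a linear equation as well.

\section{General symmetry analysis of equation (\ref{eq})}

\subsection{Equivalence transformations}

The facts in this subsection are known \cite{ZL}; we include their short proofs. Write $D=\p_x+p\,\p_u$.

Let $\bar t=T$, $\bar x=X$, $\bar u=U$ be a point transformation taking (\ref{eq}) to an equation of the same form, with source $\bar F$. The factor $\rho=U_u-\bar u_{\bar t}T_u-\bar u_{\bar x}X_u$ is nonzero, because $\p_u$ is transversal to graphs. By the chain rule,
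\[
\rho\,u_{xx}=(DT)^2\bar u_{\bar t\bar t}+2\,DT\,DX\,\bar u_{\bar t\bar x}+(DX)^2\bar u_{\bar x\bar x}+\text{terms of lower order}.
\]
The new equation does not contain $\bar u_{\bar t\bar t}$, so $DT=0$ for all $p$, that is, $T=T(t)$. The chain rule now gives
\[
\rho\,(u_t-u_{xx})=\dot T\bar u_{\bar t}-(DX)^2\bar u_{\bar x\bar x}+(X_t-D^2X)\bar u_{\bar x}-U_t+D^2U .
\]
Hence $(DX)^2=\dot T$ for all $p$, and the equivalence transformations are exactly
\begin{gather}
\bar t=T(t),\quad \bar x=X=\pm\sqrt{\dot T}\,x+X^0(t),\quad \bar u=U(t,x,u),\qquad \dot T>0,\ \ U_u\ne0,\label{tr}\\
\bar p=DU/X_x,\qquad \dot T\bar F=U_uF+U_t-D^2U-X_t\,\bar p .\label{trF}
\end{gather}

We shall often use the \emph{scalings} $(t,x,u)\mapsto(a^2t,ax,cu)$ and the \emph{shifts} $\bar x=x+X^0(t)$, $\bar u=u+U^0(t)$. A shift adds $\dot U^0-\dot X^0p$ to $F$. Formula (\ref{trF}) also shows that the sources
\begin{equation}\label{lin}
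F=g(u)p^2+c(t,x)p,\qquad F=ap^2+c(t,x)p+d(t,x)\quad(a=\mathrm{const}\neq0)
\end{equation}
are linearized by $\bar u=\int\exp(\int g\,du)\,du$ and by $\bar u=e^{au}$, respectively.

The flow of a symmetry consists of transformations (\ref{tr}) with $\bar F=F$. Differentiating (\ref{tr}) and (\ref{trF}) along the flow, we find that the symmetries are the fields
\begin{equation}\label{Q}
Q=\tau(t)\p_t+\xi\,\p_x+\eta(t,x,u)\p_u,\qquad \xi=\tfrac12\dot\tau x+b(t),
\end{equation}
that satisfy
\begin{equation}\label{C}
\eta_t-(\tfrac12\ddot\tau x+\dot b)p=\tau F_t+\xi F_x+\eta F_u+(D\eta-\tfrac12\dot\tau p)F_p+(\dot\tau-\eta_u)F+D^2\eta .
\end{equation}
Put $K=F_{pp}$. Differentiating (\ref{C}) twice in $p$ gives
\begin{equation}\label{K}
\tau K_t+\xi K_x+\eta K_u+(D\eta-\tfrac12\dot\tau p)K_p+\eta_uK+2\eta_{uu}=0 .
\end{equation}
The bracket $[Q_1,Q_2]$ of two fields (\ref{Q}) has
\begin{equation}\label{br}
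\tau=\tau_1\dot\tau_2-\tau_2\dot\tau_1,\qquad
b=\tau_1\dot b_2-\tau_2\dot b_1+\tfrac12(b_1\dot\tau_2-b_2\dot\tau_1).
\end{equation}
In particular, $\vv$ and $\g_0$ are ideals of $\g$, and $[\g_0,\g_0]\subset\vv$.

\begin{lemma}\label{straight}
A transformation (\ref{tr}) reduces a nonzero field (\ref{Q}) to $\p_t$ if $\tau=1$, to $\p_x$ if $\tau=0$ and $b\ne0$, and to $\p_u$ if $\tau=b=0$.
\end{lemma}

\pf In the first case take $T=t$, $X=x-\int b\,dt$ and $QU=0$. In the second take $X_x=1/b$ and $QU=0$. In the third change $u$ alone, with $\eta U_u=1$.\epf

Similarly, suppose that $\eta=\kappa u+\psi(t,x)$ with constant $\kappa$, and that $(\tau,\xi)\ne0$. Then $\bar u=u+W(t,x)$ with $QW-\kappa W=-\psi$ removes $\psi$ and preserves $\p_u$.

\subsection{Restriction to a time slice}

Fix $t_0$, and let $\mathfrak n$ be the set of symmetries with $\tau=\dot\tau=b=0$ at $t_0$. By (\ref{br}) it is a subalgebra. Its elements restrict to fields $\eta(t_0,x,u)\p_u$ on the slice $t=t_0$, and restriction respects brackets.

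\begin{lemma}\label{slice}
\begin{enumerate}
\item[(i)] If $Q\in\mathfrak n$ vanishes on the slice, then $\tau$ vanishes to infinite order at $t_0$.
\item[(ii)] If $Q_1,Q_2\in\mathfrak n$ and $R=[Q_1,Q_2]$, then $[R,[Q_1,R]]$ vanishes on the slice.
\end{enumerate}
\end{lemma}

\pf (i) Let $t_0=0$. Suppose that $\dot\tau$, $b$ and $\eta$ are divisible by $t^j$, as they are for $j=1$. Then the right-hand side of (\ref{C}) is divisible by $t^j$. Splitting the left-hand side in $p$ and then in $x$, we see that $\eta_t$, $\ddot\tau$ and $\dot b$ are divisible by $t^j$. Hence $\dot\tau$, $b$ and $\eta$ are divisible by $t^{j+1}$, and the claim follows by induction.

(ii) We work on the slice. The claim is trivial on any open set where $Q_1$ or $R$ vanishes. By continuity it is enough to prove it where both are nonzero. Change $u$ so that $Q_1=\p_u$, and write $Q_2=\eta\,\p_u$. Then $R=\eta_u\p_u$. With $r=\eta_x/\eta_u$ and $s=\eta_{uu}/\eta_u$, equation (\ref{K}) for $Q_1$ and $Q_2$ reads
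\[
K_u=0,\qquad (p+r)K_p+K+2s=0 .
\]
The $u$-derivative of the second equation is $r_uK_p+2s_u=0$. If $s_u\ne0$ at a point $(x,u)$, then $K_p$ is nonzero and independent of $p$ there. But then the $p$-derivative of the second equation is $2K_p=0$, a contradiction. So $s=s(x)$, and $[Q_1,R]=s(x)R$ commutes with $R$.\epf

\begin{lemma}\label{three}
The coefficients $\tau$ of any four symmetries have identically zero Wronskian.
\end{lemma}

\pf Suppose that the Wronskian is nonzero at $t_0$. Call the order of vanishing of $\tau$ at $t_0$ the order of the symmetry. Linear combinations give symmetries $V_2$ and $V_3$ of orders $2$ and $3$. By (\ref{br}), the bracket of symmetries of distinct orders $i$ and $j$ has order $i+j-1$, and it lies in $\mathfrak n$ if $i,j\ge2$.

Thus $Q_1=[V_2,V_3]$ and $Q_2=[V_2,Q_1]$ lie in $\mathfrak n$ and have orders $4$ and $5$. The fields $R=[Q_1,Q_2]$, $[Q_1,R]$ and $[R,[Q_1,R]]$ have orders $8$, $11$ and $18$. By Lemma~\ref{slice} the last order must be infinite, a contradiction.\epf

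Choose as many symmetries as possible whose coefficients $\tau_1,\dots,\tau_k$ have nonzero Wronskian. Any other $\tau$ solves the linear equation $\mathrm{Wr}(\tau_1,\dots,\tau_k,\tau)=0$, so it is a linear combination of them. Therefore $k=\dim\g/\g_0\le3$.

\emph{From here until the end of Section 6.2 the equation is assumed to be essentially nonlinear.}

\begin{lemma}\label{vert}
$\dim\vv\le1$.
\end{lemma}

\pf By Lemma~\ref{straight} we may assume that $\p_u\in\vv$, so $F_u=0$. Let $\eta\,\p_u\in\vv$.

If $\eta_u\equiv0$, then (\ref{C}) reads $\eta_t=\eta_xF_p+\eta_{xx}$. Where $\eta_x\ne0$ this makes the equation linear. So $\eta_x=0$, and then $\eta_t=0$. Thus a vertical symmetry that commutes with a nonvanishing vertical symmetry is a constant multiple of it.

Suppose now that $\eta_u\ne0$. By Lemma~\ref{slice}(ii), applied on every slice, the symmetries $\eta_u\p_u$ and $\eta_{uu}\p_u$ commute. So $\eta_{uu}=s\eta_u$ with constant $s$. If $s\ne0$, then $\langle\p_u,\eta_u\p_u\rangle$ is a nonabelian two-dimensional subalgebra of $\vv$. If $s=0$, then $\eta_u\p_u$ commutes with $\p_u$, so $\eta_u$ is constant and $\langle\p_u,\eta\,\p_u\rangle$ is such a subalgebra.

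Straightening its derived algebra brings this subalgebra to the form $\langle\p_u,(u+\psi(t,x))\p_u\rangle$. Take $u+\psi$ as the new $u$. Then (\ref{C}) gives $F_u=0$ and $F=pF_p$, so the equation is linear, a contradiction.\epf

That these two-dimensional vertical algebras force linearity was noted in \cite{ZL}. The role of Lemma~\ref{slice} is to produce one of them inside any larger $\vv$.

\section{Preliminary classification: symmetries that fix time}

In all the tables $G$ and $\beta(t)$ are arbitrary functions, $\kappa,\lambda,\mu,n$ are real constants, $\epsilon\in\{0,\pm1\}$ and $\sigma=\pm1$. Substitution into (\ref{C}) shows that each equation admits the operators listed beside it. So once $F$ has been reduced to a tabulated form, the algebra is identified by counting dimensions.

\begin{lemma}\label{g0}
If $\g_0\ne0$, then up to equivalence $F$ and $\g_0$ are given by a row of Table 1.
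\end{lemma}

\pf {\it Case 1: $\vv=0$.} Then $\g_0$ is abelian. We may assume that $\p_x\in\g_0$. So $F_x=0$, and every element of $\g_0$ has the form $b(t)\p_x+\eta(t,u)\p_u$. If $\eta=0$ for all of them, then (\ref{C}) gives $\dot b=0$, and we have row 1a.

Otherwise a change $\bar u=U(t,u)$ reduces one element to $\beta(t)\p_x+\p_u$, and (\ref{C}) gives $F_u=-\dot\beta p$. Every element commutes with this one, so it has $\eta=\eta(t)$, and (\ref{C}) becomes $\dot\eta-\dot bp=-\eta\dot\beta p$. Hence $\eta$ and $b-\eta\beta$ are constant. This is row 2a.

\case{Case 2: $\vv=\langle\p_u\rangle$.} Now $F_u=0$, and $K\ne0$ because the equation is not linear. Since $[\p_u,Q]\in\vv$, every symmetry has $\eta=\kappa u+\psi(t,x)$ with constant $\kappa$. If $\g_0=\vv$, we have row 1b.

Suppose that $\g_0\neq\vv$ and that all elements of $\g_0$ with $\kappa=0$ are vertical. Then $\dim\g_0=2$. An element with $\kappa=-1$ reduces to $\p_x-u\p_u$, by Lemma~\ref{straight} and the remark after it. Then (\ref{C}) gives $F_x-pF_p+F=0$, which is row 2b.

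In the remaining case a nonvertical element with $\kappa=0$ reduces to $\p_x$ in the same way, so $F=F(t,p)$. For $Q\in\g_0$ we have $[\p_x,Q]\in\vv$. Hence $\eta=\kappa u+mx+\nu(t)$ with constant $m$, and (\ref{K}) reads
\[
(m+\kappa p)K_p+\kappa K=0 .
\]
As $K\ne0$, the pairs $(\kappa,m)$ that occur span at most a line. If $\kappa=m=0$, then (\ref{C}) gives $\dot\nu=\dot b=0$. So either $\g_0=\langle\p_x,\p_u\rangle$, which is row 2a with $\beta=0$, or $\dim\g_0=3$.

Let $\dim\g_0=3$, and take an element with $(\kappa,m)\ne0$. If $\kappa=0$, then $K=K(t)$. If $\kappa\ne0$, the change $\bar u=u+mx/\kappa$ makes $m=0$, and $K=f(t)/p$. We integrate twice and remove the terms affine in $p$ by a shift. This gives rows 3a and 3b. In row 3a, $\ddot\beta\ne0$ by (\ref{lin}).\epf

\begin{center}
{\it Table 1.}\ {\bf The ideals $\g_0$; equations with $k=0$}\\[2mm]
\begin{tabular}{|c|l|l|l|}\hline
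No. & Function $F$ & Basis of the algebra & Restriction $\h$\\ \hline
1a & $G(t,u,p)$ & $\p_x$ & $\langle\p_x\rangle$\\
1b & $G(t,x,p)$ & $\p_u$ & $\langle\p_u\rangle$\\
2a & $G(t,p)-\dot\beta up$ & $\p_x,\ \beta\p_x+\p_u$ & $\langle\p_x,\p_u\rangle$\\
2b & $p\,G(t,e^xp)$ & $\p_u,\ \p_x-u\p_u$ & $\langle\p_u,\p_x-u\p_u\rangle$\\
3a & $\dot\beta p^2$,\quad $\ddot\beta\ne0$ & $\p_x,\ \p_u,\ x\p_u-2\beta\p_x$ & $\langle\p_x,\p_u,x\p_u\rangle$\\
3b & $\dot\beta p\ln|p|$,\quad $\dot\beta\ne0$ & $\p_x,\ \p_u,\ u\p_u-\beta\p_x$ & $\langle\p_x,\p_u,u\p_u\rangle$\\ \hline
\end{tabular}
\end{center}

In each row, restriction to any slice $t=t_0$ maps $\g_0$ isomorphically onto the algebra $\h$ in the last column. If $\g_0=0$, we put $\h=0$.

\section{Classification of equations invariant under time translation}

Let $k\ge1$. We use the following theorem of Lie \cite[Chapter 2]{Ol}: \emph{a finite-dimensional Lie algebra of vector fields on the line, not all vanishing at $t_0$, becomes $\langle\p_t\rangle$, $\langle\p_t,t\p_t\rangle$ or $\langle\p_t,t\p_t,t^2\p_t\rangle$ in a suitable coordinate near $t_0$.}

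Start from the coordinates of Lemma~\ref{g0} and apply this theorem to the fields $\tau\p_t$. The three normal forms are invariant under affine changes of $t$, so we may take $T(t_0)=0$ and $\dot T(t_0)=1$. Next choose $P\in\g$ with $\tau=1$ and reduce it to $\p_t$ by Lemma~\ref{straight}, with $X=x$ and $U=u$ at $t=0$. Neither step changes the coordinates $x,u$ on the slice. We now have $F_t=0$, and the restriction of $\g_0$ to $t=0$ is still $\h$.

Through the isomorphism $\g_0\cong\h$, the map $Q\mapsto[P,Q]$ defines a derivation $A$ of $\h$. Adding an element of $\g_0$ to $P$ before straightening it changes $A$ by any inner derivation we wish. (Related normalizations appear in \cite{OBP} and, for linear ordinary differential equations, in \cite{BLP}.)

For $Y=b\,\p_x+\eta\,\p_u\in\h$, put $\chi(Y)=\eta-bp$. Since $[\p_t,Q]$ is the $t$-derivative of $Q$, equation (\ref{C}) at $t=0$ becomes
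\begin{equation}\label{A}
bF_x+\eta F_u+(D\eta)F_p-\eta_uF+D^2\eta=\chi(AY),\qquad Y\in\h .
\end{equation}
We solve this for each $\h$.

\case{Case 1: $\dim\h\le1$.} For $\h=0$ we have row 1c. Otherwise $A$ is a number, which a scaling reduces to $\epsilon$. Then (\ref{A}) reads $F_x=-\epsilon p$ or $F_u=\epsilon$. These are rows 2c and 2d.

\case{Case 2: $\h=\langle\p_x,\p_u\rangle$.} Here (\ref{A}) says that $F_x=\chi(A\p_x)$ and $F_u=\chi(A\p_u)$, which determines $F$ up to a summand $G(p)$. A change $\bar u=c_1u+c_2x$ turns any basis $e_1=\p_x+c\,\p_u$, $e_2=c'\p_u$ into $\p_x,\p_u$. If $\p_u$ is not an eigenvector of $A$, choose such a basis with
\[
Ae_1=\mu e_2,\qquad Ae_2=e_1+\lambda e_2 .
\]
This gives row 3c. If $\p_u$ is an eigenvector, then either $A$ can be made diagonal, which gives row 3d, or after a scaling $Ae_1=\epsilon e_1+e_2$ and $Ae_2=\epsilon e_2$, which gives row 3e.

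\case{Case 3: $\h=\langle\p_u,\p_x-u\p_u\rangle$.} Every derivation of the nonabelian two-dimensional algebra is inner, so we take $A=0$. Then $F_u=0$ and $F_x-pF_p+F=0$. This is row 3f.

\case{Case 4: $\h=\langle\p_x,\p_u,x\p_u\rangle$.} A derivation preserves the centre, so $A\p_u=\lambda\p_u$ and $F_u=\lambda$. By (\ref{A}), $F_x$ and $F_p$ are linear combinations of $1,x,p$. So $F-\lambda u$ is a polynomial of degree at most two in $x$ and $p$. The coefficient of $p^2$ is nonzero because the equation is not linear, and $\lambda\ne0$ by (\ref{lin}). After a scaling, and after adding a quadratic polynomial in $x$ to $u$ to complete the square, we have
\[
F=p^2+\sigma u+\mu x^2+c_1x+c_0 .
\]
If $\mu\ne0$, a translation of $x$ removes $c_1$. If $\mu=0$, the change $\bar u=u+\sigma c_1x$ trades $c_1x$ for a multiple of $p$, which a shift removes. A translation of $u$ then removes the constant term. This is row 4a.

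\case{Case 5: $\h=\langle\p_x,\p_u,u\p_u\rangle$.} A derivation preserves the centre $\langle\p_x\rangle$ and the derived algebra $\langle\p_u\rangle$. It acts on $\h/\langle\p_x\rangle$ by an inner derivation, as in Case 3. So we may take $A\p_u=0$, $A\p_x=\lambda\p_x$ and $A(u\p_u)=-\mu\p_x$. Then (\ref{A}) gives $F_u=0$, $F_x=-\lambda p$ and $pF_p-F=\mu p$. Hence $F=p(\mu\ln|p|-\lambda x+c)$, and $\mu\ne0$ because the equation is not linear. A scaling makes $\mu=1$ and $c=0$. This is row 4b.

\begin{center}
{\it Table 2.}\ {\bf Equations with $k=1$}\\[2mm]
\begin{tabular}{|c|l|l|}\hline
No. & Function $F$ & Operators spanning the algebra together with $\p_t$\\ \hline
1c & $G(x,u,p)$ & none\\
2c & $G(u,p)-\epsilon xp$ & $e^{\epsilon t}\p_x$\\
2d & $G(x,p)+\epsilon u$ & $e^{\epsilon t}\p_u$\\
3c & $G(p)-up+\lambda u+\mu x$ & $b\p_x+\dot b\p_u$,\quad where $\ddot b=\lambda\dot b+\mu b$\\
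3d & $G(p)+\lambda u-\mu xp$ & $e^{\mu t}\p_x,\ e^{\lambda t}\p_u$\\
3e & $G(p)+\epsilon(u-xp)+x$ & $e^{\epsilon t}(\p_x+t\p_u),\ e^{\epsilon t}\p_u$\\
3f & $p\,G(e^xp)$ & $\p_u,\ \p_x-u\p_u$\\
4a & $p^2+\sigma u+\mu x^2$ & $e^{\sigma t}\p_u,\ 2b\p_x-\dot bx\p_u$,\quad where $\ddot b=\sigma\dot b-4\mu b$\\
4b & $p\ln|p|-\lambda xp$ & $e^{\lambda t}\p_x,\ \p_u,\ u\p_u+b\p_x$,\quad where $\dot b=\lambda b-1$\\ \hline
\end{tabular}
\end{center}

\section{Completion of the group classification}

\subsection{Equations invariant under a dilation}

Let $k\ge2$, and let $S\in\g$ have $\tau=2t$. Then $[P,S]-2P\in\g_0$. Recall that if matrices satisfy $[M,N]=2M$, then $M$ is nilpotent, because $2\operatorname{tr}M^j=\operatorname{tr}[M,M^{j-1}N]=0$ for all $j\ge1$.

Let $B\cong\g_0/\vv$ be the space of coefficients $b(t)$ of the elements of $\g_0$. By Table~1, $\dim B\le2$. By (\ref{br}), a symmetry acts on $B$ by $b\mapsto\tau\dot b-\frac12\dot\tau b$.

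\begin{lemma}\label{nil}
If $k\ge2$, then $\h$ is abelian and $A$ is nilpotent.
\end{lemma}

\pf The operator $P$ acts on $B$ as $d/dt$, and this action is nilpotent. So $B$ is $0$, $\langle1\rangle$ or $\langle1,t\rangle$. On each of these spaces the action $b\mapsto2t\dot b-b$ of $S$ is invertible. Hence $\g_0\subset[\g,\g]+\vv$, and then also $P\in[\g,\g]+\vv$.

Brackets act trivially on an ideal of dimension at most one, so $\g_0$ and $P$ commute with $\vv$. This excludes Cases 3 and 5 of Section~5. It also excludes Case 4, where $\lambda\ne0$. Thus $\g_0$ is abelian. The actions of $P$ and $S$ on it therefore satisfy $[M,N]=2M$, and $A$ is nilpotent.\epf

By Cases 1 and 2 of Section~5, $F$ now has one of the forms
\[
G(x,u,p),\qquad G(u,p),\qquad G(x,p),\qquad F_0+G(p)\quad\text{with } F_0\in\{0,\ x,\ -up\}.
\]
The field $S$ is tangent to the slice $t=0$, and its restriction $(x+b(0))\p_x+\theta(x,u)\p_u$ normalizes $\h$. We make $b(0)=0$, by subtracting an element of $\g_0$ from $S$ if $\p_x\in\h$, and by translating $x$ otherwise. In the second case we may also assume that $x>0$. Since $[\p_t,S]-2\p_t=\dot b\,\p_x+\eta_t\p_u$ lies in $\g_0$, equation (\ref{C}) at $t=0$ gives
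\begin{equation}\label{S}
xF_x+\theta F_u+(D\theta-p)F_p+(2-\theta_u)F+D^2\theta\ \in\ \chi(\h).
\end{equation}
The transformations used below at most rescale $t$, so they preserve Lie's normal form.

\case{Case 1: $\h=0$.} A change $\bar u=U(x,u)$ makes $\theta=0$. Then $xF_x-pF_p+2F=0$, which is row 2e.

\case{Case 2: $\h=\langle\p_x\rangle$.} Here $\theta=\theta(u)$, and the expression in (\ref{S}) equals $cp$ for some constant $c$. If $\theta\equiv0$, then $F=g(u)p^2+cp$, which is linearizable by (\ref{lin}). So a change $\bar u=U(u)$ makes $\theta=1$, and $F_u-pF_p+2F=cp$. Thus $F=cp+p^2G(e^up)$. A shift removes $cp$ and gives row 3g.

\case{Case 3: $\h=\langle\p_u\rangle$.} Here $\theta=\kappa u+\psi(x)$, and we remove $\psi$ by adding a function of $x$ to $u$. Then
\[
xF_x+(\kappa-1)pF_p+(2-\kappa)F=c .
\]
For $c=0$ this is row 3h. If $\kappa\ne2$, a shift that subtracts $c/(2-\kappa)$ from $F$ makes $c=0$. If $\kappa=2$ and $c\ne0$, a scaling makes $c=1$, which gives row 3i.

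\case{Case 4: $\h=\langle\p_x,\p_u\rangle$.} After subtracting an element of $\g_0$ from $S$, we have $\theta=\kappa u+mx$. For $F_0=x$ and $F_0=-up$, the terms of (\ref{S}) that contain $x$ or $u$ are, respectively,
\[
(3-\kappa)x\qquad\text{and}\qquad -m(xp+u)-(\kappa+1)up .
\]
They must vanish. So $\kappa=3$ if $F_0=x$, while $\kappa=-1$ and $m=0$ if $F_0=-up$. For each $F_0$, the second $p$-derivative of (\ref{S}) is
\[
\bigl(m+(\kappa-1)p\bigr)G'''+\kappa G''=0 .
\]
If $\kappa\ne1$, the change $\bar u=u+mx/(\kappa-1)$ makes $m=0$, and $G''=c|p|^{\kappa/(1-\kappa)}$. If $\kappa=1$, then $F_0=0$, so $G''\ne0$. In this case $m\ne0$ and $G''=ce^{-p/m}$.

Integration introduces terms $c_1p+c_0$. A shift removes them: we take $(\dot X^0,\dot U^0)$ equal to $(c_1,-c_0)$, $(c_1,X^0-c_0)$ or $(c_1+U^0,-c_0)$ for $F_0=0$, $x$ or $-up$, respectively.

For $F_0=0$ we obtain, after a scaling, row 4c if $\kappa\ne1,2$, row 4d if $\kappa=2$, and row 4e if $\kappa=1$. The value $\kappa=0$ is excluded by (\ref{lin}). For $F_0=x$ we obtain row 4f. For $F_0=-up$ we obtain row 4g if $c\neq0$. If $c=0$ we obtain the Burgers equation, which has $k=3$ (row 5).

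\subsection{Equations invariant under a projective transformation}

Let $k=3$, and let $\Pi=t^2\p_t+(tx+b)\p_x+\eta\,\p_u$ be a symmetry. It maps the function $1$ to $-t$ under the action on coefficients, so $B\ne\langle1\rangle$. Among the equations just found, three possibilities remain: $F=-up+\lambda|p|^{3/2}$ with $\lambda\in\mathbb R$, or $\g_0=\langle\p_u\rangle$, or $\g_0=0$.

In the first case $\g_0=\langle\p_x,t\p_x+\p_u\rangle$. This ideal contains
\[
[\p_x,\Pi]=t\p_x+\eta_x\p_u\qquad\text{and}\qquad[t\p_x+\p_u,\Pi]=(t\eta_x+\eta_u)\p_u ,
\]
so $\eta_x=1$ and $\eta_u=-t$. Equation (\ref{K}) at $t=0$ gives $K_p=0$. Hence $\lambda=0$, which is row 5.

In the other two cases $\g_0=\vv$ and $\g=[\g,\g]+\vv$, so $\vv$ is central. The equation is therefore in row 2e, or in row 3h with $\kappa=0$, and we may take $S=2t\p_t+x\p_x$. The fields
\[
[\p_t,\Pi]-S=\dot b\,\p_x+\eta_t\p_u,\qquad
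[S,\Pi]-2\Pi=(2t\dot b-3b)\p_x+(2t\eta_t+x\eta_x-2\eta)\p_u
\]
lie in $\vv$. In particular $b=0$.

If $\vv=\langle\p_u\rangle$, then $\eta_u=0$, and these relations give $\eta=fx^2+ct+c'$ with constant coefficients. At $t=0$, equation (\ref{C}) reads $c-xp=2fxF_p+2f$. So $f\ne0$ and $F$ has the second form in (\ref{lin}), which is excluded.

If $\vv=0$, the relations give $\eta=x^2f(u)$. Here $f\ne0$, since otherwise (\ref{C}) at $t=0$ reads $xp=0$. A change $\bar u=U(u)$ makes $f=-\frac14$. Then (\ref{C}) at $t=0$ becomes $xF_u+2F_p=4p-2/x$. Together with $F=x^{-2}G(u,xp)$ this gives row 3j.

\begin{center}
{\it Table 3.}\ {\bf Equations with $k=2$ and (last two rows) $k=3$}\\[1mm]
$S_0=2t\p_t+x\p_x$,\qquad $\Pi_0=t^2\p_t+tx\p_x$\\[2mm]
\begin{tabular}{|c|l|l|}\hline
No. & Function $F$ & Basis operators other than $\p_t$\\ \hline
2e & $x^{-2}G(u,xp)$ & $S_0$\\
3g & $p^2G(e^up)$ & $\p_x,\ S_0+\p_u$\\
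3h & $x^{\kappa-2}G(x^{1-\kappa}p)$ & $\p_u,\ S_0+\kappa u\p_u$\\
3i & $\ln x+G(p/x)$ & $\p_u,\ S_0+(2u+t)\p_u$\\
4c & $|p|^n$,\quad $n\ne0,1,2$ & $\p_x,\ \p_u,\ S_0+\frac{n-2}{n-1}u\p_u$\\
4d & $\ln|p|$ & $\p_x,\ \p_u,\ S_0+(2u+t)\p_u$\\
4e & $e^p$ & $\p_x,\ \p_u,\ S_0+(u-x)\p_u$\\
4f & $x+\lambda|p|^{1/2}$,\quad $\lambda\ne0$ & $\p_x+t\p_u,\ \p_u,\ S_0+3u\p_u$\\
4g & $-up+\lambda|p|^{3/2}$,\quad $\lambda\ne0$ & $\p_x,\ t\p_x+\p_u,\ S_0-u\p_u$\\ \hline
3j & $p^2-p/x+x^{-2}G(2u-xp)$ & $S_0,\ \Pi_0-\frac14x^2\p_u$\\
5 & $-up$ & $\p_x,\ t\p_x+\p_u,\ S_0-u\p_u,\ \Pi_0+(x-tu)\p_u$\\ \hline
\end{tabular}
\end{center}

\subsection{Proof of Theorem \ref{main}}

(a) By Lemma~\ref{three}, $k\le3$. The values $k=0,1,2,3$ were treated in Sections 4, 5, 6.1 and 6.2, respectively.

(c) By (\ref{trF}), the property $F_{ppp}=0$ is preserved under equivalence. So the equations in rows 4b--4g are nowhere equivalent to a linear equation or to the Burgers equation.

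If $F$ and $\bar F$ are both affine in the first derivative, then (\ref{trF}) forces $U_{uu}=0$. Such a transformation preserves linearity, and it preserves the property $F_{pu}=0$. The Burgers equation has $F_{pu}\ne0$. The substitution $v=e^u$ turns row 4a into
\[
v_t=v_{xx}+\sigma v\ln v+\mu x^2v,
\]
which has $F_{pu}=0$ and is not linear. Hence neither of these two equations is anywhere equivalent to the other or to a linear equation.

By (a), the listed algebras of rows 4a--4g and 5 are therefore maximal near each point of a dense open set. This extends to every domain. Indeed, the listed operators are analytic, so near any point the jets of some fixed order of a basis are linearly independent. If a smooth field is locally a constant combination of the basis on a dense open set, its coefficients thus extend to smooth functions with zero differential.

(b) Invariance is checked by substitution into (\ref{C}). In row 3b, and in each row containing $G$ for a suitable $G$, we have $F_{ppp}\ne0$. In row 3a the substitution $v=\exp(\dot\beta u)$ gives $v_t=v_{xx}+(\ddot\beta/\dot\beta)\,v\ln v$. By the arguments of (c), these equations are essentially nonlinear.

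Transformations (\ref{tr}) preserve $k$, $\dim\vv$ and the isomorphism type of $\g_0$, all computed within the listed algebra. These data separate the rows except inside three groups.
\begin{itemize}
\item Rows 3d and 3e differ in whether $A$ is diagonalizable.
\item For $k=2$, the ideal $\mathfrak a=\langle P\rangle+\g_0=[\g,\g]+\g_0$ is canonical, and $S$ is determined modulo $\mathfrak a$ by the condition $[P,S]-2P\in\g_0$. In rows 3h and 3i the ideal $\mathfrak a$ is abelian, and $S$ acts on it diagonalizably only in row 3h.
\item Among rows 4c--4f, the ideal $\mathfrak a$ is nonabelian only in row 4f. In rows 4c, 4d and 4e we have $[\p_u,S]=\kappa\p_u$ with $\kappa\notin\{1,2\}$, $\kappa=2$ and $\kappa=1$, respectively.
\end{itemize}
The theorem is proved.\epf

The same invariants separate algebras within a row. When $k=1$, the operator $P$ is determined modulo $\g_0$ up to a positive factor, because $\dot T>0$. It follows that $\epsilon$, the pair $(\sigma,\mu)$ in row 4a and the sign of $\lambda$ in row 4b are invariants of the algebra. In rows 3c and 3d, the constants can be changed only by multiplying $A$ by a positive number. The action of $S$ on $\vv$ shows that $\kappa$ in row 3h and $n$ in row 4c are invariants too.

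\section{Comparison with the classification of Zhdanov and Lahno}

The classes in \cite{ZL} are indexed by abstract Lie algebras. One of our rows therefore corresponds to several of them, mostly according to the Jordan form of $A$. Reading the invariants of Section~6.3 off their basis operators gives the table below. We use the notation of the arXiv version of \cite{ZL}, and ``No.'' refers to its Table~3.

\begin{center}
{\it Table 4.}\ {\bf Location of the classes of \cite{ZL}}\\[2mm]
\begin{tabular}{|c|p{6.6cm}||c|l|}\hline
Row & Classes of \cite{ZL} & Row & Classes of \cite{ZL}\\ \hline
1a, 1b, 1c & $A^2_1$, $A^3_1$, $A^1_1$, respectively & 3g & $A^2_{3.9}$\\
2a & $A^3_{2.1}$ & 3h & $A^1_{3.2}$, $A^1_{3.7}$, $A^1_{3.8}$, $A^3_{3.9}$\\
2b & $A^4_{2.2}$ & 3i & $A^1_{3.6}$\\
2c & $A^1_{2.1}$, $A^2_{2.2}$ & 3j & $A^1_{3.3}$\\
2d & $A^2_{2.1}$, $A^5_{2.2}$ & 4a & Nos.\ 7, 10, 12\\
2e & $A^1_{2.2}$ & 4b & Nos.\ 1, 2, 5\\
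3a & $A^3_{3.5}$ & 4c & No.\ 6\\
3b & $A^4_{3.2}$ & 4d & No.\ 4\\
3c & $A^3_{3.2}$, $A^1_{3.5}$, $A^5_{3.5}$, $A^2_{3.6}$, $A^4_{3.6}$, $A^1_{3.10}$, $A^1_{3.11}$; also $A^2_{3.8}$, $A^4_{3.9}$ with $\lambda\ne0$ & 4e & No.\ 3\\
3d & $A^1_{3.1}$, $A^2_{3.2}$, $A^6_{3.2}$, $A^2_{3.7}$; also $A^2_{3.8}$, $A^4_{3.9}$ with $\lambda=0$ & 4f & Nos.\ 9, 11\\
3e & $A^2_{3.5}$, $A^4_{3.5}$, $A^3_{3.6}$ & 4g & No.\ 8 with $\lambda\ne0$\\
3f & $A^5_{3.2}$, $A^7_{3.2}$ & 5 & No.\ 8 with $\lambda=0$\\ \hline
\end{tabular}
\end{center}

The counts $3$ and $7$ are recovered exactly, the second by separating $\epsilon=0$ from $\epsilon\ne0$ in rows 2c and 2d. The counts $28$ and $12$ cannot be kept as numbers of inequivalent nonlinear classes, as the following examples show.
\begin{itemize}
\item The class $A^1_{3.9}$, the only one of those counted that is absent from Table~4, is $u_t=u_{xx}+G(u)u_x^2$. It is linearizable by (\ref{lin}).
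\item The change $\bar x=x-\lambda t$, followed by a scaling, takes the class $A^7_{3.2}$ to $A^5_{3.2}$.
\item The substitution $u=v+tx/\lambda$ takes equation No.~11, $u_t=u_{xx}+m\sqrt{|t-\lambda u_x|}$, to $v_t=v_{xx}-x/\lambda+m\sqrt{|\lambda v_x|}$. Up to a reflection of $x$, this is No.~9.
\end{itemize}

\section{Concluding remarks}

The bound on the dimension now has a short explanation. For an essentially nonlinear equation, $\dim\g=k+\dim\g_0$, and each summand is at most three. A three-dimensional $\g_0$ is nonabelian, so it forces $k\le1$ by Lemma~\ref{nil}. The dimension can therefore exceed four only when $k=3$ and $\dim\g_0=2$, and Section~6.2 shows that the equation is then the Burgers equation.

Lemmas~\ref{slice} and~\ref{three} hold for every $F$ and assume nothing about the size of $\g$. For this reason infinite-dimensional symmetry algebras, which the Levi decomposition does not cover, need no separate treatment.

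\end{document}
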